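# Propagation of chaos for exponentially long times in strongly coupled deterministic maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $N$ expanding circle maps coupled through a mean field, with no noise and no bound on the coupling strength. The $N$-particle map may have contracting directions and critical points. Under an explicit nondegeneracy condition, we prove that a linearly stable equilibrium of the infinite system describes the finite system for a time $e^{cN}$, and that an arbitrary attractor does so for a time $e^{c\sqrt N}$. When the condition holds everywhere, we also describe the limit $t\to\infty$ followed by $N\to\infty$. The proofs treat the history of the mean field as an external forcing and use the sequence-space formulation of Galatolo and Lucarini.

## 1. Problem and results

### 1.1 The model

Let $\mathbb T=\mathbb R/\mathbb Z$, let $\Theta\subset\mathbb R^d$ be compact and convex, and let $\varphi:\mathbb T\to\Theta$ be real analytic. Let $T_\theta$ be circle maps, jointly real analytic in $(\theta,x)$ near $\Theta\times\mathbb T$, with $T_\theta'\ge\lambda>1$. We write $\dot T_\theta=\partial_\theta T_\theta$, and do not assume that it is small. Define $F:\mathbb T^N\to\mathbb T^N$ by
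$$F(x)_i=T_{\mu_x(\varphi)}(x_i),\qquad \mu_x=\frac1N\sum_i\delta_{x_i}.$$
This form includes the analytic pairwise models $f(x_i)+N^{-1}\sum_jh(x_i,x_j)$ in which $h$ is a trigonometric polynomial in its second variable.

The infinite system is governed by the *self-consistent transfer operator* $\mathcal S\mu=(T_{\mu(\varphi)})_*\mu$.

Fix a positive $C^3$ probability density $\rho$ and draw $x$ from $\mathbb P=\rho^{\otimes N}$. Put $\mu_t=\mu_{F^tx}$ and $\theta_t=\mu_t(\varphi)$. Let $W$ be the 1-Wasserstein distance on $\mathbb T$.

**Problem.** For how long do the stable states of $\mathcal S$ describe the finite system?

Stability for $\mathcal S$ is stability among regular densities, so it does not apply to the atomic measures $\mu_t$. A direct comparison of $\mu_t$ with $\mathcal S^t\rho$ loses a constant factor at each step, and fails after time $O(\log N)$. Tanzi [T] has called the relation between the finite and infinite systems one of the main open questions of the subject.

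### 1.2 Previous results

- Järvenpää [J] and Keller [K] treated weak coupling.
- The strongest long-time result without noise that I know is due to Ekstroem, Tanzi and Tenaglia [ETT]. They prove propagation of chaos in total variation, uniformly in time, with error $O(\log N/N)$. They require small coupling and expansion that is strong relative to distortion. In particular, their $F$ is uniformly expanding.
- Bardet, Keller and Zweimüller [BKZ], building on [K], described the limits of the invariant measures of $F$ for a bistable fractional-linear model. There too $F$ is uniformly expanding.
- Cheng [C] proves propagation of chaos with an entropy bound that grows exponentially in time. Tenaglia and Tanzi [TT] obtain bounds uniform in time when sufficiently strong noise is added.
- Bahsoun and Liverani [BL] and Castorrini, Galatolo and Tanzi [CGT] analyse bifurcations and stable equilibria of $\mathcal S$ at strong coupling.

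### 1.3 New results

Let $\mathcal L_\theta$ be the transfer operator of $T_\theta$. An *equilibrium* is a density $\rho_*$ fixed by $\mathcal S$. It is the invariant density of $T_{\theta_*}$, where $\theta_*=\rho_*(\varphi)$, so it is smooth and positive. It is *linearly stable* if
$$\det\Big(I-\sum_{j\ge1}\chi_jz^j\Big)\neq0\quad\text{for }|z|\le1,\qquad \chi_j=\int\varphi\,\mathcal L_{\theta_*}^{j-1}\big(\partial_\theta\mathcal L_\theta\rho_*\big)\big|_{\theta=\theta_*}dx .$$
For a probability measure $\mu$, with $\theta=\mu(\varphi)$, define
$$\Delta(\mu)=\det\Big(I_d+\int\frac{\varphi'\,\dot T_\theta^{\mathsf T}}{T_\theta'}\,d\mu\Big).$$
This function is $W$-continuous, and $x$ is a critical point of $F$ exactly when $\Delta(\mu_x)=0$.

**Theorem 1 (stable equilibria).** Suppose that $\mathcal S^t\rho$ converges in $L^1$ to a linearly stable equilibrium $\rho_*$. Suppose that $\Delta\ne0$ at $\rho_*$ and at each $\mathcal S^t\rho$. Then there are $c,C>0$ such that, for $N\ge2$ and $\log^2N\le u\le cN$,
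$$\mathbb P\Big(\max_{t\le e^u}W(\mu_t,\mathcal S^t\rho)>C\sqrt{u/N}\Big)\le e^{-u}.$$

Let $\mathcal K$ be the set of densities with variation at most $R_0$, where $R_0$ is so large that $\rho\in\mathcal K$ and every $\mathcal L_\theta$ preserves $\mathcal K$. This set is compact in $L^1$. An *attractor* is a compact set $\mathcal A\subset\mathcal K$ with a neighbourhood $U$ in $\mathcal K$ such that $\sup_{g\in U}\operatorname{dist}_{L^1}(\mathcal S^tg,\mathcal A)\to0$. The dynamics on $\mathcal A$ is arbitrary.

One part of the next theorem uses the extra condition
$$\lambda-B>1,\qquad\text{where }B=\sup_{\theta,x,y}|\dot T_\theta(x)\cdot\varphi'(y)|.\tag{E}$$

**Theorem 2 (arbitrary attractors).** Suppose that the orbit of $\rho$ enters $U$. For each $\varepsilon>0$ there are $n_0$ and $c>0$ such that, for large $N$, the exit time $\tau=\inf\{t\ge n_0:W(\mu_t,\mathcal A)>\varepsilon\}$ satisfies:

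- **(a)** $\mathbb P(\tau\le cN/\log N)\le1/N$, with no further hypothesis.
- **(b)** $\mathbb P(\tau\le e^{c\sqrt N})\le e^{-c\sqrt N}$, if $\Delta\ne0$ on $\mathcal A$.
- **(c)** $\mathbb P(\tau\le e^{cN})\le e^{-cN}$, if (E) holds. If also $U=\mathcal K$, then $\mathbb P(W(\mu_t,\mathcal A)>\varepsilon)\le e^{-cN}$ for every $t\ge n_0$.

**Theorem 3 (infinite time first).** Suppose that $\Delta$ never vanishes. There are sets $X_N\subset\mathbb T^N$ of full Lebesgue measure with the following property. For each $N$, choose $x\in X_N$ and an accumulation point $\pi_N$ of $n^{-1}\sum_{t<n}\delta_{\mu_t}$. Then every accumulation point of $(\pi_N)$ is an $\mathcal S$-invariant probability measure carried by $\mathcal K$.

If all orbits in $\mathcal K$ converge to $\rho_*$, then $\pi_N\to\delta_{\rho_*}$. In this case the long-time and large-$N$ limits commute.

**Example.** Take $\varphi=\cos2\pi x$ and
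$$T_\theta(x)=2x+\tfrac1{4\pi}\sin(\beta\theta)\sin2\pi x .$$
The density $1$ is an equilibrium. All $\chi_j$ vanish because $\mathcal L_0\sin2\pi x=0$, and $\Delta(1)=1-\beta/8$. So Theorem 1 applies to $\rho=1$ for every $\beta\ne8$. Since $\Delta(\delta_0)=1$, the Jacobian of $F$ changes sign when $\beta>8$ and $N$ is large.

**Scope.** The time horizon in Theorem 1 cannot be infinite: when $F$ is expanding, almost every orbit is dense. I do not know whether $\sqrt N$ can be replaced by $N$ in Theorem 2(b), or whether its hypothesis on $\Delta$ can be dropped. At weak coupling, [ETT] covers heterogeneous $C^3$ systems in a stronger metric, and that result is not contained in ours.

### 1.4 Method

Galatolo and Lucarini [GL] describe a forced system by one fixed-point equation on a space of sequences, and use loss of memory to invert it. For $\vartheta\in\Theta^{\mathbb N}$, the one-sided form of their global operator is
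$$(\mathbf L_\vartheta g)_0=0,\qquad(\mathbf L_\vartheta g)_{t+1}=\mathcal L_{\vartheta_t}g_t.$$
Write $\mathcal L_\vartheta^{s,t}=\mathcal L_{\vartheta_{t-1}}\cdots\mathcal L_{\vartheta_s}$ and $T_\vartheta^t=T_{\vartheta_{t-1}}\circ\cdots\circ T_{\vartheta_0}$.

We take as forcing the sequence $\theta=(\theta_t)$ generated by the finite system itself. The solution of $g=\mathbf L_\theta g+(\rho,0,0,\dots)$ is the random sequence
$$\rho_t=\mathcal L_\theta^{0,t}\rho\in\mathcal K .$$
Our main estimate says that the particles follow this sequence.

**Proposition 4.** Fix $\delta>0$. The following hold for all $N\ge2$ and $n\ge0$.

**(a)** Let $J_n=\#\{t<n:|\Delta(\mu_t)|<\delta\}$. For $J\ge0$ and $m\ge\log N$,
$$\mathbb P\Big(W(\mu_n,\rho_n)>C\sqrt{m\,(m+J+\log(n+2))/N},\ \ J_n\le J\Big)\le e^{-m}.$$

**(b)** For each equilibrium $\rho_*$ with $\Delta(\rho_*)\ne0$ there is $r_*>0$ with the following property. Fix $n_0$. Let $G_n$ be the event that $|\Delta(\mu_t)|\ge\delta$ for $t<\min(n,n_0)$ and $W(\mu_t,\rho_*)\le r_*$ for $n_0\le t<n$. For $u\ge\log^2N$,
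$$\mathbb P\big(\{W(\mu_n,\rho_n)>C\sqrt{u/N}\}\cap G_n\big)\le e^{-u}.$$

**(c)** Under (E), the last inequality holds without $G_n$.

Thus $(\rho_t)$ is a pseudo-orbit of $\mathcal S$ among regular densities, where stability can be used.

The difficulty is that $F^n_*\mathbb P$ need not stay regular. We show that it is controlled by measures on nearly flat discs of small codimension. These discs are a variant of standard pairs [D]. The use of polynomial approximation to control folding goes back to Yomdin [Y].

## 2. Preliminaries

Constants may depend on $T,\varphi,\rho,\rho_*,\delta,n_0$, but never on $N$ or on time. Since $W\le1/2$, we may assume that $N$ is large. We lift maps and sets to $\mathbb R^N$, and $|\cdot|$ is the Euclidean norm.

**Lemma 5.** There is $\kappa<1$ such that, uniformly in $\vartheta,s,t$:

1. $\operatorname{Var}(\mathcal L_\theta g)\le\lambda^{-1}\operatorname{Var}g+C\|g\|_1$. The operators $\mathcal L_\vartheta^{s,t}$ are bounded on $C^3$, and $\mathcal L_\vartheta^{s,t}1\ge c$.
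2. $\|\mathcal L_\vartheta^{s,t}g\|_{BV}\le C\kappa^{t-s}\|g\|_{BV}$ if $\int g=0$.
3. $\partial_\theta\mathcal L_\theta g=-(\mathcal L_\theta(g\dot T_\theta))'$, and $\|(\mathcal L_\theta-\mathcal L_{\theta'})g\|_1\le C|\theta-\theta'|\,\|g\|_{BV}$.

*Proof.* Item 1 consists of the usual Lasota–Yorke and distortion bounds. Item 3 follows by differentiating $\int(\psi\circ T_\theta)g$.

Item 2 is the standard loss of memory (compare [OSY]), and we recall the argument. Partition the circle into full-branch intervals $I$ of $T_\vartheta^t$. Each has length at most $\lambda^{-t}$, and bounded distortion gives $\mathcal L_\vartheta^{0,t}1_I\ge c|I|$. Averaging a zero-mean $g$ over these intervals yields
$$\|\mathcal L_\vartheta^{0,t}g\|_1\le(1-c)\|g\|_1+\lambda^{-t}\operatorname{Var}g .$$
With item 1, this gives a uniform contraction of $\|g\|_1+c'\operatorname{Var}g$ for a small $c'$ and a large fixed $t$. ∎

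The derivative of $F$ is
$$DF=D+U_1U_2^{\mathsf T},\qquad D=\operatorname{diag}(T_\theta'(x_i)),$$
where the $N\times d$ matrices $U_1,U_2$ have rows $N^{-1/2}\dot T_\theta(x_i)$ and $N^{-1/2}\varphi'(x_i)$. Their norms are bounded, and
$$\det DF(x)=\Delta(\mu_x)\prod_iT_\theta'(x_i).\tag{1}$$

The map $F$ is holomorphic on a strip $\max_i|\operatorname{Im}z_i|<2r_0$, with $r_0$ independent of $N$. There, the first two derivatives of $z\mapsto N^{-1}\sum\varphi(z_i)$ have norms $O(N^{-1/2})$ and $O(N^{-1})$. Hence $\|DF\|,\|D^2F\|\le M$ for a constant $M$. We also take $M\ge2(\|T'\|_\infty+\|\dot T\|_\infty)$. For real $x$ and complex $z$ with $M^t|z-x|\le r_0$, it follows that
$$|F^tz-F^tx|\le M^t|z-x|,\quad\|DF^t(z)\|\le M^t,\quad\|DF^t(z)-DF^t(x)\|\le M^{2t}|z-x|.\tag{2}$$

**Lemma 6.** There is $k_0=k_0(\delta)$ such that $DF^t(x)$ has at most $k_0+dJ_t(x)$ singular values below $\lambda^{t/2}$.

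*Proof.* Where $|\Delta|\ge\delta$, the Woodbury formula gives $\|DF^{-1}\|\le C$, and $DF^{-1}-D^{-1}$ has rank at most $d$. So for a large $k_0$,
$$\|\Lambda^{k_0}DF^{-1}\|\le C^d\lambda^{-(k_0-d)}<\lambda^{-k_0/2}.$$
The same bound holds for $D^{-1}$.

In the product $DF^t(x)$, replace each of the $J_t(x)$ factors with $|\Delta|<\delta$ by its matrix $D$. The resulting matrix $\tilde A$ satisfies $\|\Lambda^{k_0}\tilde A^{-1}\|\le\lambda^{-k_0t/2}$. It therefore expands by at least $\lambda^{t/2}$ on a subspace of codimension at most $k_0$. Since $DF^t(x)-\tilde A$ has rank at most $dJ_t(x)$, the min–max principle finishes the proof. ∎

Let $\mathbb P_R$ denote the uniform probability on a cube $R$. Suppose that the log-density of a probability $\nu$ is $H$-Lipschitz for the $\ell^1$ norm. Then, for every $h\le1/N$ and every Borel set $E$,
$$\nu(E)\le e^H\sup_R\mathbb P_R(E),\tag{3}$$
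where $R$ runs over axis-parallel cubes of side $h$. Indeed, the density is at most $e^H$ times its average over the cube of side $h$ centred at the same point. In particular, (3) applies to $\mathbb P$.

## 3. Short time windows

**Lemma 7.** Let $\nu$ be a product of densities $g_1,\dots,g_N$, with average $\bar g$. For $L\ge0$ and $\zeta>0$,
$$\nu\Big(W(\mu_L,\mathcal L_\theta^{0,L}\bar g)>\zeta+C/\sqrt N\Big)\le\exp\big(CL(L+\log N)-N\zeta^2\big).$$

*Proof.* First fix a deterministic $\vartheta\in\Theta^L$. The points $T_\vartheta^Lx_i$ are independent, and their average law is $\mathcal L_\vartheta^{0,L}\bar g$. Their empirical distribution function has variance at most $1/(4N)$ at each point. So the $W$-distance between their empirical measure and their average law has mean at most $1/(2\sqrt N)$. By McDiarmid's inequality, it exceeds its mean by $\zeta$ with probability at most $e^{-N\zeta^2}$.

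Now take a net in $\Theta^L$ of mesh $M^{-L}/N$, with at most $(CNM^L)^{dL}$ points. For every $x$, some point $\vartheta$ of the net satisfies $\|T_\vartheta^L-T_\theta^L\|_\infty\le1/N$. Replacing $\theta$ by $\vartheta$ moves each of the two measures by at most $1/N$. A union bound over the net finishes the proof. ∎

A *plaque* of size $\ell\le1$ and dimension $p\ge1$ is a holomorphic map
$$\gamma(w)=x_0+Ew+\omega(w),\qquad w\in\mathbb C^p,\ |w|<\ell,$$
that is real for real $w$. Here $E:\mathbb R^p\to\mathbb R^N$ is a linear isometry, $\omega$ takes values orthogonal to the range of $E$, and $\|D\omega\|\le1/4$.

Put $Q=[-\ell/4N,\ell/4N]^p$ and $\sigma_\gamma=\gamma_*\mathbb P_Q$. We call $\gamma(Q)$ the *support*. Every complex point of the plaque is within $2\ell$ of every point of the support.

Define
$$\mathcal D_L(x)=W(\mu_L,\mathcal L_\theta^{0,L}1).$$

**Lemma 8.** There is $C_1\ge1$ with the following property. If $\gamma$ has size $\ell\le1/N$ and codimension $K$, and $L\ge C_1\log(1/\ell)$, then
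$$\sigma_\gamma\big(\mathcal D_L>\zeta+C/\sqrt N\big)\le\exp\big(CL(L+K)-N\zeta^2\big).$$

*Proof.* Put $h=\ell/4N$ and $r=hM^{-L}$. Let $E^\perp$ be an isometry from $\mathbb R^K$ onto the orthogonal complement of the range of $E$. The map $\Phi(w,v)=\gamma(w)+E^\perp v$ is injective and preserves volume. Its inverse is 2-Lipschitz.

If $v\in[-r,r]^K$, then (2) and Lemma 5(3) give
$$|\mathcal D_L(\Phi(w,v))-\mathcal D_L(\gamma(w))|\le C/N .$$

Tile $\mathbb R^N$ by axis-parallel cubes $R$ of side $h/(2N^2)$. Those meeting $\Phi(Q\times[-r,r]^K)$ lie in $\Phi\big((1+1/N)[-h,h]^N\big)$. Their total volume is therefore at most $e(2h)^N$. Consequently, for every $s$,
$$\sigma_\gamma(\mathcal D_L>s+C/N)\le e\,(h/r)^K\sup_R\mathbb P_R(\mathcal D_L>s).$$

Each $\mathbb P_R$ is a product of densities of variation at most $16\ell^{-4}$. For large $C_1$, Lemma 5(2) gives $\|\mathcal L_\theta^{0,L}(\bar g-1)\|_1\le C/N$. Apply Lemma 7, and note that $(h/r)^K=M^{KL}$. ∎

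## 4. Growth of plaques

The next estimate is of Cartan type. Its loss is only polynomial in the dimension.

**Lemma 9.** Let $f$ be holomorphic from the unit ball of $\mathbb C^p$, $p\le N$, to a Hilbert space. Suppose $1\le|f|\le e^A$, where $A\ge1$, and let $0<\eta\le1/4$. For all $w\in[-1/4N,1/4N]^p$ outside a set of relative measure at most $CN^3A^4\eta$,
$$|f(z)|\le4|f(w)|\quad\text{whenever }|z-w|\le\eta .$$

*Proof.* Let $\tilde f$ be the Taylor polynomial of $f$ at $0$ of degree $n=\lceil2A+2\rceil$. Cauchy's estimates on complex lines give $|f-\tilde f|\le e^A2^{-n}\le1/4$ on $|z|\le1/2$.

Consider a Hilbert-valued polynomial $g$ of one variable and degree at most $n$. In a suitable orthonormal basis it has at most $n+1$ nonzero coordinates. If $|g'(s)|>K|g(s)|$, the same inequality holds for one coordinate, and then $s$ is within $n/K$ of a root of that coordinate. So the real $s$ with this property form a set of length at most $2(n+1)n^2/K$.

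Let $\tilde f_j$ be the array of all $j$-th partial derivatives of $\tilde f$, with the Hilbert–Schmidt norm. Apply the last bound to each $\tilde f_j$, $j<n$, on each line parallel to a coordinate axis, with $K=1/(\eta\sqrt p)$. By Fubini's theorem, outside a set of relative measure $CN^3A^4\eta$ we have $|\tilde f_{j+1}(w)|\le\eta^{-1}|\tilde f_j(w)|$ for all $j$.

Taylor's formula at such a $w$ gives $|\tilde f(z)|\le e|\tilde f(w)|$ for $|z-w|\le\eta$. Hence $|f(z)|\le e(|f(w)|+1/4)+1/4\le4|f(w)|$. ∎

Set
$$a=\frac1{4\log M},\qquad b=\frac{\log\lambda}{10},\qquad\varepsilon_t=e^{-bt/2}.$$

**Lemma 10 (growth).** There is $C_0$ with the following property. Let $\gamma$ be a plaque of size $\ell$ and dimension $p$. Let $C_0\log N\le t\le a\log(1/\ell)$ and $\Gamma=F^t\circ\gamma$. Let $V\subset\mathbb R^p$ be a subspace of dimension $p'\ge1$ such that
$$|D\Gamma(z)v|\ge\tfrac12\lambda^{t/2}|v|\qquad(|z|<\ell,\ v\in V_{\mathbb C}).\tag{4}$$
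Call a *child* any plaque of size $\ell e^{bt}$ and dimension $p'$ of the form $\Gamma\circ g$, with $g$ holomorphic and valued in a translate of $V_{\mathbb C}$. Then, for every Borel set $\mathcal B$,
$$\sigma_\gamma(F^{-t}\mathcal B)\le(1+\varepsilon_t)\sup_{\text{children }\gamma'}\sigma_{\gamma'}(\mathcal B)+\varepsilon_t .\tag{5}$$
The additive term $\varepsilon_t$ can be omitted if $V=\mathbb R^p$ and all the planes $D\Gamma(z)\mathbb C^p$ are graphs of slope at most $N$ over one fixed subspace.

*Proof.* The map $\Gamma$ is defined because $2\ell M^t\le2\ell^{3/4}\le r_0$. Put $\eta=e^{-bt}=\lambda^{-t/10}$. Taking $C_0$ large makes $\eta^{1/2}$ smaller than the reciprocal of any given polynomial in $N$ and $t$.

*Step 1: regular points.* For an orthonormal basis $v_1,\dots,v_{p'}$ of $V$, put
$$f(z)=D\Gamma(z)v_1\wedge\dots\wedge D\Gamma(z)v_{p'} .$$
Then $1\le|f|\le(2M^t)^N$. Call $w\in Q$ *regular* if $|f(z)|\le4|f(w)|$ whenever $|z-w|\le\eta\ell$. By Lemma 9, the other points have relative measure at most $CN^7t^4\eta\le\varepsilon_t$. They account for the additive term in (5).

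Under the additional hypothesis, every point is regular. To see this, let $\Pi_0$ be the orthogonal projection onto the fixed subspace, and let $S(z)$ be the slope operator, which is holomorphic in $z$. Then
$$\log|f|=\log|\det\Pi_0D\Gamma|+\tfrac12\log\det(I+S^*S).$$
The first term is pluriharmonic and bounded in absolute value by $CNt$. By Cauchy's estimate, $S$ is $CN/\ell$-Lipschitz on $|z|\le\ell/2$. So $\log|f|$ is $CN^2t/\ell$-Lipschitz there, which implies regularity.

*Step 2: cutting.* Tile $\mathbb R^p$ by cubes of side $\eta^3\ell$ with $p'$ edge directions spanning $V$. Keep the tiles that contain a regular point. Their total volume is at most $(1+4N^2\eta^3)^N\operatorname{vol}Q$.

Slice each retained tile into $p'$-dimensional cubes $R$ parallel to $V$. Each slice lies within $\eta^2\ell/2$ of a regular point $w_0$. It remains to bound $\Gamma_*\mathbb P_R(\mathcal B)$.

*Step 3: the image is nearly flat.* By the Schwarz lemma,
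$$|f(z)-f(w_0)|\le5\eta|f(w_0)|\qquad(|z-w_0|\le\eta^2\ell).\tag{6}$$
Let $Y=D\Gamma(w_0)V$, and let $\Pi$ be the orthogonal projection onto $Y_{\mathbb C}$. The product of the cosines of the principal angles between $D\Gamma(z)V_{\mathbb C}$ and $Y_{\mathbb C}$ equals
$$\frac{|\langle f(z),f(w_0)\rangle|}{|f(z)|\,|f(w_0)|}\ge\sqrt{1-25\eta^2}.$$
Each cosine is at least as large as this product. So $D\Gamma(z)V_{\mathbb C}$ is a graph over $Y_{\mathbb C}$ of slope at most $1/4$.

Let $G$ be the restriction of $\Pi\Gamma$ to the complex affine span of $R$, inside the ball $|z-w_0|<\eta^2\ell$. By (4) and (6),
$$\|DG^{-1}\|\le4\eta^5,\qquad|\det DG|=(1+O(\eta))\,|f(w_0)|.\tag{7}$$

*Step 4: children.* Put $\ell'=\ell/\eta$. For $w\in R$, lift through $G$ the segments of length less than $2\ell'$ that start at $G(w)$. By (7), the lifts have length at most $8\eta^4\ell<\eta^2\ell/2$, so they stay in the domain. This gives a holomorphic inverse branch $g$ on the complex ball of radius $2\ell'$ about $G(w)$. It satisfies $g(G(w))=w$ and is real at real points.

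Tile $Y$ by half-open cubes of side $\ell'/2N$, and let $O$ be the tile containing $G(w)$. By Step 3, the restriction of $\Gamma\circ g$ to the ball of radius $\ell'$ about the centre of $O$ is a child $\gamma'$. By (7), the image under $\Gamma$ of normalized volume on $g(O)$ is at most $(1+C\eta)\sigma_{\gamma'}$.

As $w$ varies, the sets $g(O)$ cover $R$. Any two are equal or disjoint, by uniqueness of inverse branches. Their diameters are at most $2\eta^4\ell$, so their total volume is at most $(1+4\eta)^N\operatorname{vol}R$.

Finally, $(1+4N^2\eta^3)^N(1+4\eta)^N(1+C\eta)\le1+\varepsilon_t$. This proves (5). ∎

## 5. Invariant cones near an equilibrium

**Lemma 11.** Let $\rho_*$ be an equilibrium with $\Delta(\rho_*)\ne0$. There are integers $k\ge0$ and $t_0\ge1$, constants $c_*,r_*>0$, and subspaces $Z_x\subset\mathbb C^N$ spanned by real vectors, with the following properties. Put
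$$\mathcal C_x=\{v:\operatorname{dist}(v,Z_x)\ge c_*|v|\},$$
and suppose that $W(\mu_x,\rho_*)\le r_*$.

1. $\dim Z_x=k$, and $Z_x^\perp\subset\mathcal C_{x'}$ for real $x'$ with $|x'-x|\le r_*$.
2. Let $z$ be complex with $|z-x|\le r_*$, and let $x'$ be real with $|x'-F^{t_0}x|\le r_*$. Then $\dim Z_{x'}=k$, and every $v\in\mathcal C_x$ satisfies
$$DF^{t_0}(z)v\in\mathcal C_{x'},\qquad|DF^{t_0}(z)v|\ge\lambda^{t_0/2}|v| .$$

*Proof.* We first study the limit of $DF$ as $N\to\infty$. Write $T=T_{\theta_*}$ and $\dot T=\dot T_{\theta_*}$. Let $(\Omega,S,\nu)$ be the natural extension of $(T,\rho_*dx)$, with projection $y:\Omega\to\mathbb T$. On complex $L^2(\nu)$ define
$$\mathbf Av=\Big[T'(y)v+\dot T(y)\cdot\int\varphi'(y)v\,d\nu\Big]\circ S^{-1}.$$
This is a finite-rank perturbation of an operator whose inverse has norm at most $1/\lambda$. It is invertible because $\Delta(\rho_*)\ne0$. By the analytic Fredholm theorem, its spectrum in the open disc of radius $\lambda$ consists of isolated eigenvalues of finite multiplicity.

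Choose a circle about $0$, with radius in $(\sqrt\lambda,\lambda)$, that misses the spectrum. Let $Z$ and $Z'$ be the spectral subspaces for its inside and outside. Then $k=\dim Z$ is finite.

The elements of $Z$ are continuous functions of $y$. Indeed, suppose that $|\xi|<\lambda$ and that $\mathbf Av-\xi v$ is a continuous function of $y$. Then so is $v-\xi\,(v\circ S)/T'(y)$. Solving for $v$ by a uniformly convergent Neumann series shows that $v$ is one too. The claim follows by induction along Jordan chains. Since $\mathbf A$ is real, $Z$ has a basis $w_1(y),\dots,w_k(y)$ with $w_j$ real and continuous. Define $Z_x$ as the span of the vectors $N^{-1/2}(w_j(x_i))_i$.

Choose $c_*$ with $\operatorname{dist}(v,Z)\ge3c_*\|v\|$ on $Z'$. By the spectral separation, there is $t_0$ such that $\operatorname{dist}(v,Z)\ge\frac12c_*\|v\|$ implies
$$\|\mathbf A^{t_0}v\|\ge2\lambda^{t_0/2}\|v\|,\qquad\operatorname{dist}(\mathbf A^{t_0}v,Z)\ge2c_*\|\mathbf A^{t_0}v\|.\tag{8}$$

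We now transfer (8) to finite $N$. Below, $o(1)$ refers to $r_*\to0$ and is uniform in $N$. Partition $\mathbb T$ into arcs $I_i$ of $\rho_*$-mass $1/N$, ordered like the points $x_i$. Since $\rho_*$ is continuous and positive, weak convergence to $\rho_*$ implies uniform convergence of quantiles. So all points of $I_i$ are within $o(1)$ of $x_i$.

Define isometries $\iota_s:\mathbb C^N\to L^2(\nu)$ by
$$\iota_sv=\sqrt N\sum_iv_i\,1_{S^s(y^{-1}I_i)} .$$
For $s\le t_0$, the function $y$ is within $o(1)$ of $(F^sx)_i$ on $S^s(y^{-1}I_i)$, and $\theta_s=\theta_*+o(1)$. Comparing the formulas for $\mathbf A$ and $DF$ gives $\|\mathbf A\iota_s-\iota_{s+1}DF(F^sx)\|=o(1)$. With (2), this yields
$$\|\mathbf A^{t_0}\iota_0-\iota_{t_0}DF^{t_0}(z)\|=o(1).$$
The spanning vectors of $Z_{x'}$ are mapped to within $o(1)$ of the basis $w_j(y)$, by $\iota_0$ in item 1 and by $\iota_{t_0}$ in item 2. For small $r_*$, item 1 follows from this, and item 2 follows from (8). ∎

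## 6. Proof of Proposition 4

### The time blocks

Let $m$ be an integer with $m\ge C_0\log N$ and $e^{-m/a}\le N^{-6}$. In part (a) we obtain such an integer by multiplying the given $m$ by a large constant and rounding up, and we set $n_0=0$. In part (b) we take the least such multiple of $t_0$.

Put $L_0=\lceil C_1m/a\rceil$. If $n<n_0+L_0$, then (a) and (b) follow from Lemma 7 with $\nu=\mathbb P$ and $L=n$.

Otherwise, choose $L\in[L_0,L_0+m)$ so that $n_1=n-n_0-L$ is a nonnegative multiple of $m$. By Lemma 5(2),
$$W(\mu_n,\rho_n)\le\mathcal D_L(F^{n-L}x)+C/N.\tag{9}$$
Let $\mathcal B=\{\mathcal D_L>\zeta+C/\sqrt N\}$ be the set in Lemma 8.

We count time backwards from $n-L$. Define
$$s_0=0,\qquad s_{i+1}=\min\big(n_1,\ s_i+m+m\lfloor abs_i/m\rfloor\big),\qquad\ell_i=e^{-m/a-bs_i},$$
and stop at the first index $I$ with $s_I=n_1$. The $s_i$ grow geometrically, so $I\le C\log(n+2)$. The lengths $t_i=s_{i+1}-s_i$ are multiples of $m$, and
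$$m\le t_i\le a\log(1/\ell_{i+1}),\qquad\ell_{i+1}e^{bt_i}=\ell_i,\qquad\sum_i\varepsilon_{t_i}\le Ce^{-bm/2}.\tag{10}$$
The last bound holds because $t_i\ge m(1+\lfloor abi\rfloor)$ for all blocks except possibly the last.

### Part (a)

Put $K=k_0I+dJ$. If $K\ge N$, the assertion is trivial for large $C$, so assume $K<N$. Define
$$p_0=\exp\big(CL(L+K)-N\zeta^2\big),\qquad p_{i+1}=(1+\varepsilon_{t_i})p_i+\varepsilon_{t_i}.$$

*Claim.* If $\gamma$ has size $\ell_i$, $J'\ge0$, and $\operatorname{codim}\gamma+k_0i+dJ'\le K$, then
$$\sigma_\gamma\big(F^{s_i}x\in\mathcal B,\ J_{s_i}(x)\le J'\big)\le p_i .$$

For $i=0$ this is Lemma 8. Assume the claim for $i$, and let $\gamma$ satisfy its hypotheses for $i+1$. Write $t=t_i$ and $\ell=\ell_{i+1}$. Let $j$ be the minimum of $J_t$ on the support of $\gamma$, attained at $x$. We may assume $j\le J'$, since otherwise the event misses the support.

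By Lemma 6, there is a subspace $V\subset\mathbb R^p$ of codimension $k_0+dj$ such that $EV$ is orthogonal to all right singular vectors of $DF^t(x)$ with singular value below $\lambda^{t/2}$. Since $\|D\omega\|\le1/4$, every $v\in V_{\mathbb C}$ satisfies
$$|DF^t(x)D\gamma(z)v|\ge\tfrac34\lambda^{t/2}|v| .$$
By (2), $\|DF^t(\gamma(z))-DF^t(x)\|\le2\ell M^{2t}\le2\sqrt\ell$. Hence (4) holds.

On the support of $\gamma$, the event to be estimated is contained in
$$F^{-t}\{x':F^{s_i}x'\in\mathcal B,\ J_{s_i}(x')\le J'-j\}.$$
The children satisfy the hypotheses of the claim for $i$ and $J'-j$. So (5) proves the claim for $i+1$.

Cubes of side $\ell_I/2N$ are supports of plaques of size $\ell_I$ and codimension $0$. By (3), the claim and (10),
$$\mathbb P(F^{n-L}x\in\mathcal B,\ J_n\le J)\le Cp_I\le C(p_0+e^{-bm/2}).$$
Choose $N\zeta^2=CL(L+K)+m$, so that $p_0=e^{-m}$. We have $L\le Cm$ and $K\le C(J+\log(n+2))$. Since $m$ is a large multiple of its original value, (9) gives (a).

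### Part (b)

Take $r_*$ from Lemma 11. Call a plaque *admissible* if it has codimension $k$ and all its complex tangent planes lie in $\mathcal C_x$ for every $x$ in its support. Put
$$\mathcal B_i=\{x:F^{s_i}x\in\mathcal B,\ W(\mu_t,\rho_*)\le r_*\text{ for }t<s_i\}.$$

Let $\gamma$ be admissible of size $\ell_{i+1}$, and suppose that its support contains a point $x\in\mathcal B_{i+1}$. By (2), the orbit of each complex point of $\gamma$ stays within $2\ell_{i+1}^{3/4}\le r_*$ of the orbit of $x$ for $t_i$ steps. Apply Lemma 11(2) a total of $t_i/t_0$ times. This shows that (4) holds with $V=\mathbb R^{N-k}$, and that all children are admissible. It also shows that all image tangent planes are graphs over $Z_{F^{t_i}x}^\perp$ of slope at most $1/c_*$.

Thus (5) holds without the additive term. By induction, (10) and Lemma 8, every admissible plaque of size $\ell_I$ satisfies
$$\sigma_\gamma(\mathcal B_I)\le C\exp(C\log^2N-N\zeta^2).\tag{11}$$

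It remains to cross the first $n_0$ steps. By (3), it is enough to consider $\mathbb P_R$, where $R$ is a cube of side $N^{-4}$ containing a point $x\in G_n$. At this point $\|DF^{n_0}(x)^{-1}\|\le C$. By (2), $F^{n_0}$ is injective on the doubled cube, its inverse is $C$-Lipschitz, and its Jacobian varies by a factor of at most $2$.

Tile $\mathbb R^N$ by cubes $O$ of side $\ell_I/2N$ with $N-k$ edge directions spanning $Z_{F^{n_0}x}^\perp$. Since $\ell_I\le N^{-6}$, the tiles that meet $F^{n_0}R$ pull back into the $(1+1/N)$-dilate of $R$. Taking the maximum over these tiles,
$$\mathbb P_R(F^{-n_0}\mathcal B_I)\le C\max_O\mathbb P_O(\mathcal B_I).$$
Each $\mathbb P_O$ is an average of measures of flat plaques of size $\ell_I$ parallel to $Z_{F^{n_0}x}^\perp$. These plaques are admissible by Lemma 11(1). Now (9) and (11), with $N\zeta^2=Cu$, give (b).

### Part (c)

Under (E), the matrix $U_1U_2^{\mathsf T}$ has $\ell^1$ operator norm at most $B$. So $DF$ expands the $\ell^1$ norm by at least $\lambda-B>1$, and $|\Delta|\ge(1-B/\lambda)^d$. By (1), the partial derivatives of $\log|\det DF|$ are bounded by a constant $C$.

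The transfer operator of $F$ therefore sends a log-Lipschitz constant $H$, for the $\ell^1$ norm, to at most $(H+C)/(\lambda-B)$. Hence (3) applies to $F^t_*\mathbb P$, uniformly in $t$.

Take $L=\lceil C\log N\rceil$ with $C$ large. If $n<L$, apply Lemma 7 directly. Otherwise apply (3) at time $n-L$ with $h=1/N$, then Lemma 7 on each cube. Lemma 5(2) gives $\|\mathcal L_\theta^{n-L,n}\bar g-\rho_n\|_1\le C/N$, and (c) follows. ∎

## 7. Proofs of Theorems 1 and 2

The next lemma closes the feedback loop. It uses the nonautonomous response formula of [GL].

**Lemma 12.** Under the hypotheses of Theorem 1, there are $\zeta_0,C>0$ with the following property. Let $\theta\in\Theta^{\mathbb N}$ be any sequence and $\rho_t=\mathcal L_\theta^{0,t}\rho$. If $|\theta_t-\rho_t(\varphi)|\le\zeta\le\zeta_0$ for $t<n$, then $\|\rho_t-\mathcal S^t\rho\|_1\le C\zeta$ for $t\le n$.

*Proof.* Put
$$\bar\rho_t=\mathcal S^t\rho,\qquad\bar\theta_t=\bar\rho_t(\varphi),\qquad e_t=\theta_t-\bar\theta_t,\qquad\alpha_t=\max_{s<t}|e_s|,$$
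with $\alpha_0=0$. Subtracting the two fixed-point equations gives $(I-\mathbf L_\theta)(\rho_t-\bar\rho_t)_t=(\mathbf L_\theta-\mathbf L_{\bar\theta})(\bar\rho_t)_t$. The Neumann series yields
$$\rho_t-\bar\rho_t=\sum_{s<t}\mathcal L_\theta^{s+1,t}(\mathcal L_{\theta_s}-\mathcal L_{\bar\theta_s})\bar\rho_s.\tag{12}$$

The $\bar\rho_s$ are bounded in $C^3$. So by Lemma 5(3),
$$(\mathcal L_{\theta_s}-\mathcal L_{\bar\theta_s})\bar\rho_s=h_s\cdot e_s+O(|e_s|^2)\quad\text{in }BV,\qquad h_s=\partial_\theta\mathcal L_\theta\bar\rho_s\big|_{\theta=\bar\theta_s}.$$
Both terms have zero mean. In particular, Lemma 5(2) gives $\|\rho_t-\bar\rho_t\|_1\le C\alpha_t$.

Telescoping and Lemma 5 also give
$$\|(\mathcal L_\theta^{s+1,t}-\mathcal L_{\bar\theta}^{s+1,t})h_s\|_1\le C\min(\alpha_t,\kappa^{t-s})\le C\alpha_t^{1/2}\kappa^{(t-s)/2}.$$
Define the response operator by
$$(\mathcal Re)_t=\sum_{s<t}R_{t,s}e_s,\qquad R_{t,s}=\int\varphi\,\mathcal L_{\bar\theta}^{s+1,t}h_s\,dx .$$
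Integrating (12) against $\varphi$, we obtain
$$|((I-\mathcal R)e)_t|\le\zeta+C\alpha_t^{3/2}\qquad(t<n).\tag{13}$$

The operator $I-\mathcal R$ has a bounded causal inverse on $\ell^\infty$. To prove this, let $\mathcal X$ be convolution with $(\chi_j)$. By linear stability, $(I-\sum\chi_jz^j)^{-1}$ is analytic near the closed unit disc. So $I-\mathcal X$ has a causal inverse of some finite norm $C'$.

We have $|R_{t,s}|\le C\kappa^{t-s}$. Also $R_{s+j,s}\to\chi_j$ as $s\to\infty$, because $\bar\rho_s\to\rho_*$ in $C^2$ by compactness. Thus, beyond some index $t_1$, the absolute row sums of $\mathcal R-\mathcal X$ are at most $1/(2C')$. The first $t_1$ entries of a solution are bounded by forward substitution, and the later rows of $\mathcal R-\mathcal X$ can be absorbed. This proves the assertion.

Now (13) gives $\alpha_{t+1}\le C_2(\zeta+\alpha_t^{3/2})$ for $t<n$. For small $\zeta_0$, induction gives $\alpha_t\le2C_2\zeta$ for $t\le n$. ∎

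In both proofs below, let
$$\tau_\zeta=\inf\{t:W(\mu_t,\rho_t)>\zeta\}.$$
For $t<\tau_\zeta$ we have $|\theta_t-\rho_t(\varphi)|\le C\zeta$.

**Proof of Theorem 1.** Put $\delta=\frac12\inf_t|\Delta(\mathcal S^t\rho)|>0$. Choose $n_0$ so that $W(\mathcal S^t\rho,\rho_*)\le r_*/2$ for $t\ge n_0$. Let $\zeta=C\sqrt{3u/N}$, with $C$ from Proposition 4(b).

If $c$ is small, Lemma 12 gives $W(\mu_t,\mathcal S^t\rho)\le C'\zeta$ for all $t<\tau_\zeta$. Decreasing $c$ and using the uniform continuity of $\Delta$, we get $\{\tau_\zeta=n\}\subset G_n$. Proposition 4(b) then gives $\mathbb P(\tau_\zeta=n)\le e^{-3u}$. Summing over $n\le e^u$ proves the theorem. ∎

**Proof of Theorem 2.** It suffices to prove the theorem with $2\varepsilon$ in place of $\varepsilon$, for small $\varepsilon$. We may assume that the closed $\varepsilon$-neighbourhood of $\mathcal A$ in $\mathcal K$ lies in $U$. In case (b), we may also assume that $|\Delta|\ge\delta>0$ within $W$-distance $2\varepsilon$ of $\mathcal A$.

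Choose $n_0\ge1$ so that $\mathcal S^t(U\cup\{\rho\})$ is within $\varepsilon/2$ of $\mathcal A$ for all $t\ge n_0$. For $t<\tau_\zeta$, Lemma 5(3) gives $\|\rho_{t+1}-\mathcal S\rho_t\|_1\le C\zeta$. The map $\mathcal S$ is uniformly continuous on $\mathcal K$. So we can fix $\zeta\le\varepsilon$ such that every such pseudo-orbit stays within $\varepsilon/2$ of the true orbit of its starting point for $2n_0$ steps.

Induction over blocks of length $n_0$ shows that $\rho_t$ is within $\varepsilon$ of $\mathcal A$ for $n_0\le t<\tau_\zeta$. Hence $W(\mu_t,\mathcal A)\le2\varepsilon$ at those times, and $\tau\ge\tau_\zeta$.

It remains to bound $\mathbb P(\tau_\zeta=n)$ and sum over $n$ up to the stated horizon.

- For (a), use Proposition 4(a) with $J=n$ and $m=3\log N$.
- For (b), we have $J_n\le n_0$ on $\{\tau_\zeta=n\}$. Use Proposition 4(a) with $J=n_0$ and $m=3c\sqrt N$.
- For (c), use Proposition 4(c) with $u=3cN$.

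In each case, the threshold in Proposition 4 is below $\zeta$ when $c$ is small and $N$ is large.

If $U=\mathcal K$, the bound $W(\mu_t,\mathcal A)\le2\varepsilon$ requires only that $W(\mu_s,\rho_s)\le\zeta$ for $t-n_0\le s\le t$. A union bound over these $n_0+1$ times gives the last assertion. ∎

## 8. Proof of Theorem 3

The statement does not involve $\rho$, so take $\rho=1$. We prove that, for every 1-Lipschitz $\psi$ and every $n\ge1$,
$$\int_{\mathbb T^N}\exp\Big(cN\sum_{t<n}|\mu_t(\psi)-\rho_t(\psi)|^2\Big)dx\le N^{Cn}.\tag{14}$$

*Step 1: one forced particle.* We use the martingale decomposition of Conze and Raugi [CR]. Fix $\vartheta\in\Theta^n$ and real numbers $\beta_t$. For uniform $y\in\mathbb T$, the point $y_t=T_\vartheta^ty$ has density $h_t=\mathcal L_\vartheta^{0,t}1\ge c$. Put
$$\psi_t=\beta_t\big(\psi-h_t(\psi)\big),\qquad u_t=h_t^{-1}\sum_{s<t}\mathcal L_\vartheta^{s,t}(\psi_sh_s).$$
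By Lemma 5(2), $\|u_t\|_\infty\le C\sum_{s<t}\kappa^{t-s}|\beta_s|$.

The variables $d_t=\psi_t(y_t)+u_t(y_t)-u_{t+1}(y_{t+1})$ satisfy $\mathbb E[d_t\mid y_{t+1}]=0$, so they are reverse martingale differences. Moreover, $\sum_{t<n}\psi_t(y_t)=\sum_{t<n}d_t+u_n(y_n)$ and $\mathbb Eu_n(y_n)=0$. The Azuma–Hoeffding bound and Young's convolution inequality give
$$\mathbb E\exp\sum_{t<n}\psi_t(y_t)\le\exp\Big(C\sum_{t<n}\beta_t^2\Big).$$

*Step 2: independent forced particles.* For uniform $y\in\mathbb T^N$, put
$$Z_t(y)=\frac1N\sum_i\psi(T_\vartheta^ty_i)-h_t(\psi).$$
Let $g_t$ be independent standard Gaussians. Apply Step 1 to each particle with $\beta_t=g_t\sqrt{2c_1/N}$. For small $c_1$,
$$\mathbb E_y\,e^{c_1N\sum Z_t^2}=\mathbb E_g\mathbb E_y\,e^{\sqrt{2c_1N}\sum g_tZ_t}\le\mathbb E_g\,e^{2c_1C\sum g_t^2}\le2^n.\tag{15}$$

*Step 3: change of variables.* By compactness, $|\Delta|\ge\delta>0$ everywhere. By (1), the lift of $F$ is a proper local diffeomorphism of $\mathbb R^N$, hence a diffeomorphism. Let $T_\vartheta^n$ act coordinatewise. The map
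$$H=(T_\vartheta^n)^{-1}\circ F^n$$
commutes with integer translations, so it is a diffeomorphism of $\mathbb T^N$.

Let $E_\vartheta$ be the set where $|\theta_t-\vartheta_t|\le1/N$ for all $t<n$. Take $x\in E_\vartheta$ and $y=H(x)$. The two orbits agree at time $n$, and backward contraction gives
$$|T_\vartheta^ty_i-(F^tx)_i|\le C/N\qquad(t\le n).$$
With (1), this implies $|\det DH(x)|\ge(\delta e^{-C})^n$.

We also have $\|\rho_t-h_t\|_1\le C\log N/N$. This follows by applying Lemma 5(3) to the last $O(\log N)$ steps and Lemma 5(2) to forget the earlier ones. Hence
$$|\mu_t(\psi)-\rho_t(\psi)|^2\le2Z_t(Hx)^2+C/N .$$
Take $c=c_1/2$. By (15) and the change of variables $y=H(x)$, the set $E_\vartheta$ contributes at most $e^{Cn}$ to the integral in (14). The torus is covered by $(CN)^{dn}$ such sets, which proves (14).

*Step 4: conclusion.* By Markov's inequality and the Borel–Cantelli lemma, almost every $x$ satisfies
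$$\limsup_{n\to\infty}\frac1n\sum_{t<n}|\mu_t(\psi)-\rho_t(\psi)|^2\le\frac{C\log N}N .$$
Let $X_N$ be the set where this holds for every member of a sequence $(\psi^{(j)})$ that is dense among the 1-Lipschitz functions vanishing at $0$. The formula
$$\mathsf d(\mu,\nu)^2=\sum_j2^{-j}|\mu(\psi^{(j)})-\nu(\psi^{(j)})|^2$$
metrizes weak convergence. Since $\rho_t\in\mathcal K$,
$$\int\mathsf d(\mu,\mathcal K)^2\,d\pi_N(\mu)\le C\log N/N .$$
So every limit of $(\pi_N)$ is carried by the closed set $\mathcal K$.

Each $\pi_N$ is $\mathcal S$-invariant, because $\mu_{t+1}=\mathcal S\mu_t$ and $\mathcal S$ is weakly continuous. Invariance passes to limits. If every orbit in $\mathcal K$ converges to $\rho_*$, then $\delta_{\rho_*}$ is the only invariant probability measure on $\mathcal K$. ∎
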